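\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\Ck}{\mathscr{C}^k}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Op}{\mathsf{Op}^+}
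\newcommand{\spec}{\mathsf{sp}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[The spectral edge of magnetic Schr\"odinger operators]
{The spectral edge of magnetic Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the edge of the spectrum of $(-ih\nabla-\A)^2+hV$ on the plane, for complex $V$, in the semiclassical limit. Eigenvalue asymptotics were known near critical points of $B+V$, where $B$ is the magnetic field. We treat non-critical boundary points, in every Landau band. For data of H\"older class $\Ck$, the spectrum stays at distance at least $(\Gamma-o(1))h^{3/2}\sqrt{\log(1/h)}$ from such a point, with an explicit constant $\Gamma$ which depends on $k$. For almost every potential, fixed independently of $h$, this is the exact distance as $h\to0$. In particular, we obtain two-term asymptotics for the real part of the left-most eigenvalue when a current crosses the well.
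\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Consider on $L^2(\R^2)$ the operator
\[
\Lh=(-ih\nabla-\A)^2+hV\,,
\]
with a positive magnetic field $B=\curl\A$ and a complex potential $V$. Operators of this form arise when the Ginzburg--Landau evolution is linearized at a normal state carrying an electric current \cite{AHP}. The current is proportional to $\nabla\Im V$, and stability is decided by the decay rate of $e^{-t\Lh}$, namely
\[
E(h)=\inf\Re\spec(\Lh)\,.
\]

Morin, Raymond and V\~u Ng\d{o}c \cite{MRV} reduced $\Lh$ to a one-dimensional pseudodifferential operator with principal symbol $B+V$. They computed the eigenvalues near a boundary point of the range of $B+V$ which is a non-degenerate \emph{critical} value. For the left-most eigenvalue, this requires the current to vanish at the minimum of $B+\Re V$. In general it does not vanish there, and no harmonic approximation is available. The present article deals with this situation.

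The general theory gives one-sided information. At a non-critical boundary point of the range of a smooth symbol, Dencker, Sj\"ostrand and Zworski \cite{DSZ} found a disc free of spectrum. At a non-degenerate fold, its radius can be any multiple of $(h\log(1/h))^{2/3}$ \cite{Sj,BM}. Further inside, the resolvent grows faster than all powers of $1/h$ \cite{BM}, so that a reduction modulo $\OO(h^\infty)$ no longer locates the spectrum. For analytic symbols the disc has a fixed radius \cite{DSZ}, and quantization rules are known in several regimes \cite{Rouby,DLF,Reguer}. Random perturbations produce Weyl laws \cite{HS,BMS}. The work closest to ours is that of Vogel \cite{Vogel}, who described the average density of eigenvalues up to the edge for $hD_x+g(x)$ perturbed by a small, $h$-dependent Gaussian matrix.

We know of no earlier asymptotic formula for the width of this gap when the coefficients are fixed and not analytic. We prove one for $\Lh$. For $h^{-1}\Lh$ the width has order $\sqrt{h\log(1/h)}$, which is much larger than the general theory suggests.

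\subsection{Main result}

Fix a real number $k>1$. Let $\Ck$ be the space of functions on $\R^2$ with bounded derivatives up to order $\lceil k\rceil-1$, those of highest order being H\"older continuous with exponent $k+1-\lceil k\rceil\in(0,1]$.

\begin{assumption}\label{ass}
The functions $B$ and $V$ belong to $\Ck$, and $B\geq b_0>0$.
\end{assumption}

The Landau bands are the ranges of the functions
\[
p_n=(2n+1)B+V\,,\qquad n\in\N=\{0,1,\dots\}\,,
\]
and $\Sigma\subset\C$ denotes the closure of their union.

\begin{definition}
A point $\mu\in\partial\Sigma$ is an \emph{edge point} if $\mu=p_n(q_0)$ with $\nabla p_n(q_0)\neq0$, and if $|p_{n'}(q)-\mu|$ has a positive lower bound outside each neighborhood of $(n,q_0)$ in $\N\times\R^2$. We then call $(V,\mu)$ an \emph{edge pair}, and we set
\[
\Gamma=|\nabla p_n(q_0)|\sqrt{\frac{k-1}{2B(q_0)}}\,.
\]
\end{definition}

For example, let $\Re\nu>0$, and suppose that $\Re(\bar\nu p_0)$ has a unique minimum, at $q_0$, not attained at infinity. This is the confinement hypothesis of \cite{MRV}. Then either $q_0$ is a critical point of $B+V$, or $p_0(q_0)$ is an edge point.

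To give a meaning to ``almost every potential'', fix $\upsilon\in\C\setminus\{0\}$ and a non-zero function $w\in C_0^\infty(D(0,\frac12))$ with $w\geq0$. Let $r_j=2^{-j}/j$ and
\begin{equation}\label{eq.W}
W=\sum_{j\geq1}\ \sum_{\gamma\in r_j\Z^2,\ |\gamma|\leq j}t_{j,\gamma}\,w_{j,\gamma}\,,\qquad
w_{j,\gamma}(q)=\upsilon\, j^{-2}r_j^k\,w\Big(\frac{q-\gamma}{r_j}\Big)\,,
\end{equation}
where the $t_{j,\gamma}$ are independent and uniformly distributed in $[-1,1]$. The random function $W$ does not depend on $h$. It ranges over a compact subset of $\Ck$. According to the choice of $\upsilon$, it can be real or imaginary, and as small as we wish.

\begin{theorem}\label{thm.main}
Let Assumption \ref{ass} hold.
\begin{enumerate}[\rm (i)]
\item For every $V$ and every edge point $\mu$,
\[
\liminf_{h\to0}\frac{\dist(h\mu,\spec(\Lh))}{h^{3/2}\sqrt{\log(1/h)}}\geq\Gamma\,.
\]
\item Let $V_0\in\Ck$ be arbitrary and $V=V_0+W$. Almost surely, every edge point $\mu$ of $V$ satisfies
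\[
\lim_{h\to0}\frac{\dist(h\mu,\spec(\Lh))}{h^{3/2}\sqrt{\log(1/h)}}=\Gamma\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $V_0$ is arbitrary, (ii) concerns almost every $V\in\Ck$, in the spirit of prevalence \cite{HSY}. The limit is taken over all real $h$, and a single null set serves for all edge points. No non-degeneracy of second derivatives is required. Some potentials must be excluded: if $B$ and $V$ are smoother than $\Ck$, then (i) applies with a larger constant. The theorem locates the edge of the spectrum; it does not count or label the eigenvalues.
\end{remark}

\subsection{Applications of the main theorem}

\begin{assumption}\label{ass.well}
The function $B+\Re V$ has a unique minimum $\mu_0$, at a point $q_0$, and $\mu_0<\liminf_{|q|\to\infty}(B+\Re V)$. Moreover $\nabla\Im V(q_0)\neq0$.
\end{assumption}

To the left of this lower limit the spectrum of $h^{-1}\Lh$ is discrete. As in \cite[Section 6]{MRV}, this follows from $(-ih\nabla-\A)^2\geq hB$ by adding a compactly supported potential.

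\begin{corollary}[Left-most eigenvalue]\label{cor.left}
Under Assumptions \ref{ass} and \ref{ass.well},
\[
E(h)\geq\mu_0h+\Big(|\nabla\Im V(q_0)|\sqrt{\frac{k-1}{2B(q_0)}}+o(1)\Big)\,h^{3/2}\sqrt{\log(1/h)}\,.
\]
For $V=V_0+W$, almost surely, equality holds whenever Assumption \ref{ass.well} is satisfied.
\end{corollary}

\begin{proof}
The point $p_0(q_0)$ is an edge point, so the upper bound follows from Theorem \ref{thm.main}. For the lower bound we use the proof of Proposition \ref{prop.gap}, where now $\nu_*=1$. By \eqref{eq.shift}, $\Re p_n^{\lambda G}\geq\mu_0+(\lambda-\eta/2)\Gamma\delta$ on $\R^2$ for every $n$. Proposition \ref{prop.res} then excludes spectrum of $h^{-1}\Lh$ from bounded parts of the half-plane $\Re z\leq\mu_0+(\lambda-\eta)\Gamma\delta$. The numerical range meets this half-plane in a bounded set. Let $\lambda\to1$ and $\eta\to0$.
\end{proof}

If $\upsilon$ is imaginary, then $W$ changes neither $\mu_0$ nor $q_0$. The gain in the decay rate is linear in the current at the well, and it dominates the $h^2$ term of \cite{MRV}. For smooth data, the scale $h^{3/2}\sqrt{\log(1/h)}$ is optimal in the following sense.

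\begin{corollary}[Smooth data]
Let $B\geq b_0$ belong to $C^\infty_b=\bigcap_k\Ck$. If $V\in C_b^\infty$ satisfies Assumption \ref{ass.well}, then
\[
e(h):=\frac{E(h)-h\min(B+\Re V)}{h^{3/2}\sqrt{\log(1/h)}}\longrightarrow+\infty\,.
\]
Given any function $g(h)\to+\infty$, we have $\liminf_{h\to0}e(h)/g(h)=0$ for a Baire generic $V$ in the open set $\{V\in C_b^\infty:\inf(B+\Re V)<\liminf_\infty(B+\Re V)\}$.
\end{corollary}

\begin{proof}
The first claim is Corollary \ref{cor.left} with $k$ arbitrary. For the second, note that $e\geq0$. Fix an integer $l\geq1$, and consider the set of $V$ for which, for some $h<1/l$, an eigenvalue in the discrete spectrum witnesses $e(h)<g(h)/l$. This set is open, and we show that it is dense.

We may start from a $V$ satisfying Assumption \ref{ass.well}. Apply Proposition \ref{prop.green} with $\tau=\frac12$, $U=0$ and $k$ large. The operator $w_\gamma(P-z)^{-1}$ has an eigenvalue $\beta'$ of modulus $h^{3(k-1)/8+o(1)}$, so $z$ is an eigenvalue of $P-w_\gamma/\beta'$. As $h\to0$, the function $w_\gamma/\beta'$ tends to $0$ in $\mathscr C^{k/4}$ and is uniformly $o(\sqrt h)$. For the perturbed potential, $e(h)$ is therefore bounded by a constant depending on $k$ and $V$. This proves density.
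\end{proof}

\subsection{Structure of the article}

The constant $\Gamma$ has a simple origin. In the lowest Landau level, the potential $iJy$ has the Green function $(2\pi h)^{-1}B\int\pi^{-1/2}e^{-Y^2}(iJ\sqrt{h/B}\,Y-\zeta)^{-1}\dd Y$ at the origin. Its continuation from $\zeta<0$ to $\zeta>0$ grows like $h^{-3/2}e^{B\zeta^2/(J^2h)}$. A $\Ck$ bump of width $\sqrt h$ has integral $h^{1+k/2}$. The product reaches $1$ at $\zeta=\Gamma\sqrt{h\log(1/h)}$. This is related to an observation of Shklovskii, that impurities destroy the Gaussian decay of magnetic states (see \cite{KS}).

To prove (i), we must show that repeated scattering cannot do better than one bump. Section \ref{sec.landau} does this for slowly varying perturbations of the Landau Hamiltonian, by means of a weight in the magnetic momentum. Section \ref{sec.parametrix} glues such local models. Exponential conjugation goes back to \cite{CT}, escape functions are used as in \cite{DSZ}, and local Landau models are standard in the selfadjoint theory \cite{Kor}. Section \ref{sec.edge} proves (i) and computes the Green function in the gap.

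Section \ref{sec.existence} proves (ii). If the gap were wider, some high Taylor coefficients of a logarithmic determinant would be abnormally small, and we show that this is very unlikely. Obtaining spectrum from a trace which is too large is a classical idea for resonances, see \cite{JZ}.

\begin{notation}
Throughout, $h$ is small, $P=h^{-1}\Lh$, $v^\perp=(-v_2,v_1)$ and
\[
\kappa=\frac{k-1}2\,,\qquad\ell=\log\frac1h\,,\qquad\delta=\sqrt{h\ell}\,,\qquad R=e^{\sqrt\ell}\,.
\]
Thus $R=h^{-o(1)}$, and $R$ exceeds every power of $\ell$. We write $A\preceq A'$ if $A\leq C\ell^CA'$, and $\OO_*(A')$ for an operator of norm $\preceq A'$. We use the gauge $\A(q)=q^\perp\int_0^1B(tq)\,t\,\dd t$. The magnetic Laplacian is essentially selfadjoint on $C_0^\infty$, so that $P$ has the domain $\{u\in L^2:Pu\in L^2\}$.
\end{notation}

\section{Conjugating the Landau Hamiltonian}\label{sec.landau}

\subsection{A weight in the magnetic momentum}

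Write $q=(x,y)$, $\D=(-i\partial_x,-i\partial_y-x)$ and $H=\D_1^2+\D_2^2$. Let $\mathcal H^2$ be the domain of $H$ with its graph norm. Let $X$ be the Fourier variable dual to $y$, and $s=X-x$. Then $L^2(\R^2)=L^2(\R_X)\otimes L^2(\R_s)$ and
\[
\D=(i\partial_s,s)\,,\qquad H=-\partial_s^2+s^2\,,\qquad q=Z+\D^\perp\,,\qquad Z=(X,i\partial_X)\,.
\]
We denote by $\phi_n(s)$ the Hermite functions and by $\Pi_n$ the corresponding projections.

For $0\leq a\leq C\sqrt\ell$, set
\[
M(s)=\int_0^s\min(|t|,a)\,\dd t\,,\qquad\mathfrak m(s)=e^{as-M(s)}\,.
\]
Since $(\log\mathfrak m)'=(a-|s|)_+$, we have
\begin{equation}\label{eq.Theta}
\frac{\mathfrak m(s)}{\mathfrak m(s-\xi)}\leq\Theta(\xi):=e^{\min(a|\xi|,\,a^2)}\,,\qquad\frac{\sup\mathfrak m}{\inf\mathfrak m}=e^{a^2}\,.
\end{equation}
A tilde will denote conjugation by $\mathfrak m(s)e^{ax}=e^{aX-M(s)}$. For instance
\[
\widetilde H=e^{-M}He^{M}=H-2M'\partial_s-M''-M'^2\,.
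\]
This operator is closed on $\mathcal H^2$, and its graph norm is equivalent to that of $H$ up to factors $\preceq1$. Also, $\mathfrak m^{\pm1}$ acts on $\mathcal H^2$ with norm $\preceq\sup\mathfrak m^{\pm1}$.

\begin{lemma}\label{lem.mehler}
Let $\zeta$ stay in a bounded set, and let $2n+1$ be an eigenvalue of $H$ closest to $\zeta$. Then $\widetilde H-\zeta$ is invertible on the kernel of $\widetilde\Pi_n$. This inverse and $\widetilde\Pi_n$ have norms $\preceq1$ from $L^2$ to $\mathcal H^2$.
\end{lemma}

\begin{proof}
We work on $L^2(\R_s)$. By Mehler's formula, $K_u=\sum_ju^j\Pi_j$, $0\leq u<1$, has the kernel $(\pi(1-u^2))^{-1/2}e^{-Q_u}$, where
\[
Q_u(s,s')=\frac{1-u}{1+u}\,\frac{(s+s')^2}4+\frac{1+u}{1-u}\,\frac{(s-s')^2}4\,.
\]
We have $Q_u\geq|s^2-s'^2|/2$, and $Q_u\geq(s^2+s'^2)/2$ if $ss'\leq0$. In both cases $Q_u\geq|\int_{s'}^s|t|\,\dd t|$. Let $\eta=(2+a^2)^{-1}$. From $\min(|t|,a)\leq(1-\eta)|t|+\eta a\one_{|t|\leq2a}$ we get
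\[
|M(s)-M(s')|\leq(1-\eta)Q_u(s,s')+4\,.
\]
The Schur test gives $\|\widetilde K_u\|\leq2e^4\eta^{-1/2}$. For $u\leq\frac12$ the kernel of $\partial_u^jK_u$ is bounded by $C_j(1+Q_u)^je^{-Q_u}$, so that $\|\partial_u^j\widetilde K_u\|\preceq1$. By Taylor's formula, for fixed $j$ and $J$,
\[
\|\widetilde\Pi_j\|\preceq1\,,\qquad\Big\|\widetilde K_u-\sum_{j<J}u^j\widetilde\Pi_j\Big\|\preceq u^J\quad(0\leq u<1)\,.
\]
For $J$ large, the operator
\[
S=\sum_{j<J,\ j\neq n}\frac{\widetilde\Pi_j}{2j+1-\zeta}+\frac12\int_0^1u^{-\frac{1+\zeta}2}\Big(\widetilde K_u-\sum_{j<J}u^j\widetilde\Pi_j\Big)\dd u
\]
therefore has norm $\preceq1$. It multiplies $e^{-M}\phi_j$ by $(2j+1-\zeta)^{-1}$ if $j\neq n$, and by $0$ if $j=n$. Each of the two families $(e^{\pm M}\phi_j)_j$ is total, by the usual proof for Hermite functions. Hence $(\widetilde H-\zeta)S=1-\widetilde\Pi_n$ and $\widetilde\Pi_nS=0$. A function annihilated by $\widetilde H-\zeta$ and $\widetilde\Pi_n$ is orthogonal to every $e^M\phi_j$, so it vanishes. The bounds in $\mathcal H^2$ follow from the equivalence of the graph norms.
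\end{proof}

\subsection{Slowly varying perturbations}

We say that a function $g$ is \emph{slow of size $\tau$} if $g=\tau(c+F(q/R))$, with $|c|\leq C$, $F$ supported in $D(0,C)$, and $|\partial^\beta F|\leq C^{1+|\beta|}\beta!^2$ for all $\beta$. The Fourier transform of such an $F$ is $\OO(e^{-\sqrt{|\xi|}/C})$. Write $g=\int e^{i\xi\cdot q}\dd\hat g(\xi)$. Since $\log\Theta(\xi)\leq a^{3/2}|\xi|^{1/2}$ and $a^3=o(R)$, we obtain from \eqref{eq.Theta}
\begin{equation}\label{eq.slow}
\int|\xi|^j\Theta(\xi)\,|\dd\hat g(\xi)|\leq C_j\tau R^{-j}\,,\qquad\|\widetilde g\|\leq\int\Theta(\xi)\,|\dd\hat g(\xi)|\leq C\tau\,.
\end{equation}

Define $\Op(g)$ on $L^2(\R_X)$ by $\Pi_0g\Pi_0=\Op(g)\otimes\Pi_0$. This quantization preserves positivity, and $\Op(y)=i\partial_X$.

Let $b\asymp1$ and $\varepsilon\asymp\sqrt h$. We consider
\begin{equation}\label{eq.L}
L=b(\D-\alpha)^2+v_0+v_1\,,
\end{equation}
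where $\alpha$ is a real slow vector field of size $\varepsilon R^2$, $v_0$ is a bounded constant, and $v_1$ is slow of size $\varepsilon R$. Choose $n$ minimizing $|(2n+1)b+v_0|$. For $\ba\in\R^2$ set
\[
f=(2n+1)b(1+\curl\alpha)+v_0+v_1\,,\qquad f_\ba=f-i\ba^\perp\cdot\nabla f\,.
\]
Fix $\omega\in\C$ with $|\omega|=1$. We call $\ba$ \emph{admissible} if $|\ba|\leq C\sqrt\ell$ and $\Re(\bar\omega f_\ba)\geq\varepsilon/\ell$ on $\R^2$. The admissible vectors form a convex set.

\begin{proposition}\label{prop.model}
If $\ba$ is admissible, then $L_\ba=e^{\ba\cdot q}Le^{-\ba\cdot q}:\mathcal H^2\to L^2$ is bijective and
\begin{equation}\label{eq.La}
\|L_\ba^{-1}\|_{L^2\to\mathcal H^2}\preceq\varepsilon^{-1}e^{|\ba|^2}\,.
\end{equation}
On compactly supported functions, $L^{-1}:=e^{-\ba\cdot q}L_\ba^{-1}e^{\ba\cdot q}$ does not depend on the admissible vector $\ba$. If $\ba=(a,0)$ with $a\geq0$, then, as operators from $L^2$ to $\mathcal H^2$,
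\begin{equation}\label{eq.Ltilde}
\widetilde L^{-1}=\Op(f_\ba)^{-1}\otimes\widetilde\Pi_n+\OO_*(\varepsilon^{-1}R^{-1})\,.
\end{equation}
\end{proposition}

\begin{proof}
After a rotation and a change of gauge, $\ba=(a,0)$. Let $L'=L-bH-v_0$. By \eqref{eq.slow}, $\widetilde L'=\OO_*(\varepsilon R^2)$ from $\mathcal H^2$ to $L^2$. Decompose $\widetilde L$ into blocks with respect to $\widetilde\Pi_n$. By Lemma \ref{lem.mehler}, the block on $\ker\widetilde\Pi_n$ has an inverse of norm $\preceq1$. The Schur complement, an operator on $L^2(\R_X)$, is
\[
F=(2n+1)b+v_0+\widetilde\Pi_n\widetilde L'\widetilde\Pi_n+\OO_*(\varepsilon^2R^4)\,.
\]

We compute it with the classical formula
\[
\Phi_n(\xi):=\langle e^{i\xi\cdot\D^\perp}\phi_n,\phi_n\rangle=\mathrm L_n(|\xi|^2/2)\,e^{-|\xi|^2/4}\,,
\]
where $\mathrm L_n$ is the Laguerre polynomial. Write $\nabla\Phi_n=-\frac12\xi\Psi_n$, so that $\Psi_n(0)=2n+1$. Since $e^{aX}e^{i\xi\cdot Z}e^{-aX}=e^{a\xi_2}e^{i\xi\cdot Z}$, the conjugate of $e^{i\xi\cdot q}$ is compressed by $\widetilde\Pi_n$ to $e^{a\xi_2}\Phi_n(\xi)e^{i\xi\cdot Z}$. The anticommutators of $e^{i\xi\cdot\D^\perp}$ with $\D_1$ and $\D_2$ are obtained by applying $-2i\partial_{\xi_2}$ and $2i\partial_{\xi_1}$ to it. Therefore
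\[
\widetilde\Pi_n\widetilde L'\widetilde\Pi_n=\int e^{a\xi_2}e^{i\xi\cdot Z}\big(\Phi_n\,\dd\hat v_1+b\Psi_n\,\dd\widehat{\curl\alpha}\big)+\OO_*(\varepsilon^2R^4)\,.
\]
On the other hand, $\Op(f_\ba)=\int(1+a\xi_2)e^{-|\xi|^2/4}e^{i\xi\cdot Z}\dd\hat f$. As $e^{a|\xi|-|\xi|^2/4}\leq\Theta(\xi)$, both $e^{a\xi_2}\Phi_n$ and $e^{a\xi_2}\Psi_n/(2n+1)$ differ from $(1+a\xi_2)e^{-|\xi|^2/4}$ by a quantity $\preceq|\xi|^2\langle\xi\rangle^{2n}\Theta(\xi)$. The functions $v_1$ and $\curl\alpha$ are slow of size $\varepsilon R$, so \eqref{eq.slow} yields
\[
F=\Op(f_\ba)+\OO_*(\varepsilon/R)\,.
\]
By admissibility, $\Op(f_\ba)$ has an inverse of norm at most $\ell/\varepsilon$. Hence $F$ is invertible, and block inversion gives \eqref{eq.Ltilde}. Since $L_\ba=\mathfrak m^{-1}\widetilde L\,\mathfrak m$, \eqref{eq.La} follows from \eqref{eq.Theta}.

Finally, $L_\ba$ is entire in $\ba\in\C^2$, and invertible near the admissible set. For compactly supported $u$, the function $e^{-\ba\cdot q}L_\ba^{-1}e^{\ba\cdot q}u\in L^2_{\rm loc}$ is holomorphic in $\ba$ and independent of $\Im\ba$. It is thus constant on this convex set.
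\end{proof}

\section{Parametrix and resolvent bound}\label{sec.parametrix}

\subsection{Local models}\label{sec.local}

Let $z$ be bounded, $q_c\in\R^2$, $b=B(q_c)$ and $\varepsilon=\sqrt{h/b}$. After the substitution $q\mapsto q_c+\varepsilon q$ and a change of gauge, $P$ becomes
\[
b(\D-\alpha^\sharp)^2+V(q_c+\varepsilon q)\,,\qquad\alpha^\sharp=q^\perp\int_0^1\big(b^{-1}B(q_c+\varepsilon tq)-1\big)\,t\,\dd t\,.
\]
Let $\alpha^\flat$ and $V^\flat$ be the coefficients obtained when $B$ and $V$ are replaced by their Taylor polynomials of degree $\lceil k\rceil-1$ at $q_c$. Fix a radial Gevrey-$2$ function $0\leq\chi\leq1$, equal to $1$ on $D(0,1)$ and supported in $D(0,2)$. Given $|\omega|=1$, the \emph{local model} at $q_c$ is the operator \eqref{eq.L} with
\[
\alpha=\chi(q/2R)\,\alpha^\flat\,,\qquad v_0=V(q_c)-z\,,
\]
\[
v_1=\chi(q/2R)\big(V^\flat-V(q_c)\big)+\omega K\varepsilon R\big(1-\chi(q/R)\big)\,,
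\]
where $K$ is a large constant. On $\{|q|\leq R\}$, the difference $P-z-L$ is a first order operator in $\D$ with coefficients $\OO(\varepsilon^kR^{k+1})$.

Consider the affine function
\[
g_\ba(q)=p_n(q_c)-z+\varepsilon\nabla p_n(q_c)\cdot(q-i\ba^\perp)\,.
\]
For $|q|\leq R$ we have $f_\ba=g_\ba+\OO(\varepsilon^2R^2)$. The term containing $K$ contributes $K\varepsilon R(1-\chi(q/R))\geq0$ to $\Re(\bar\omega f_\ba)$. Thus $\Re(\bar\omega f_\ba)\geq\Re(\bar\omega g_\ba)-C\varepsilon^2R^2$ for $|q|\leq2R$. For $|q|\geq2R$ we have $\Re(\bar\omega f_\ba)\geq\Re(\bar\omega g_\ba(0))+(K-C)\varepsilon R$. Consequently, for $K$ large and $|\ba|\leq C\sqrt\ell$,
\begin{equation}\label{eq.adm}
\Re(\bar\omega g_\ba)\geq2\varepsilon/\ell\ \text{ on }\{|q|\leq2R\}\quad\Longrightarrow\quad\ba\text{ is admissible.}
\end{equation}

\subsection{The weighted resolvent}

For a real function $G\in C_0^\infty(\R^2)$, let
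\[
p_n^G=p_n-i\delta B^{-1}(\nabla G)^\perp\cdot\nabla p_n\,.
\]

\begin{proposition}\label{prop.res}
Fix $c>0$, $\lambda\in(0,1)$ and $G$ with $|\nabla G|^2\leq\lambda^2\kappa B$. Let $\psi=\sqrt{\ell/h}\,G$. Assume that
\begin{equation}\label{eq.ell}
|p_n^G(q)-z|\geq c\delta\qquad\text{for all }n\in\N,\ q\in\R^2\,.
\end{equation}
Then, for small $h$ and every potential $U$ with $\|U\|_\infty\leq h^{k/2}$, the resolvent $\mathcal R=(P+U-z)^{-1}$ exists, and
\begin{equation}\label{eq.res}
\|e^\psi\mathcal Re^{-\psi}\|+\|\one_\Omega\,e^\psi\mathcal Re^{-\psi}\|_{\HS}\leq h^{-\frac12-\lambda^2\kappa-o(1)}
\end{equation}
for every disc $\Omega$ of radius at most $\sqrt h$. The conjugates of $\mathcal R$ and $(-ih\nabla-\A)\mathcal R$ by $\langle q\rangle^2e^\psi$ obey the same bound in operator norm. All this is uniform for $(V,z)$ in bounded subsets of $\Ck\times\C$.
\end{proposition}

\begin{proof}
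Tile the plane with squares of side $\sqrt h$, with centers $q_c$ and indicator functions $\one_c$. Let $\ba_c=\varepsilon\nabla\psi(q_c)$, so that $|\ba_c|^2\leq\lambda^2\kappa\ell$. In the rescaled variable, for $|q|\leq2R$,
\[
\psi=\psi(q_c)+\ba_c\cdot q+o(1)\,,\qquad g_{\ba_c}=p_n^G-z+o(\delta)\,.
\]
The image of this disc by $g_{\ba_c}$ is convex and lies at distance at least $c\delta/2$ from $0$. We can thus choose $\omega$ so that $\Re(\bar\omega g_{\ba_c})\geq c\delta/2$ on the disc. Let $L_c$ be the corresponding local model. Since $\varepsilon=o(\delta)$, every $\ba$ with $|\ba-\ba_c|\leq1$ is admissible by \eqref{eq.adm}.

Let $\chi_c=\chi(2q/R)$. Returning to the original variable and gauge, set $\mathscr E=\sum_c\chi_cL_c^{-1}\one_c$. We have
\begin{equation}\label{eq.glue}
(P+U-z)\chi_cL_c^{-1}\one_c=\one_c+[L_c,\chi_c]L_c^{-1}\one_c+(P+U-z-L_c)\chi_cL_c^{-1}\one_c\,.
\end{equation}
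Conjugate by $e^\psi$. By \eqref{eq.La}, the norm of $\chi_cL_c^{-1}\one_c$ becomes at most $h^{-1/2-\lambda^2\kappa-o(1)}$, and that of the last term at most $h^{\kappa(1-\lambda^2)-o(1)}$. The commutator is supported in the union of the four half-planes $\pm x\geq R/3$, $\pm y\geq R/3$. On each of them use \eqref{eq.La} with $\ba_c$ shifted by the inner unit normal. This bounds the commutator term by $h^{-C}e^{-R/3}=\OO(h^\infty)$.

Each point lies in the support of $\OO(R^2)$ functions $\chi_c$, so summation costs a factor $h^{-o(1)}$. Hence $e^\psi(P+U-z)\mathscr Ee^{-\psi}=1+o(1)$. As $e^{\pm\psi}$ is bounded, $P+U-z$ has a right inverse satisfying the first bound in \eqref{eq.res}. The adjoint satisfies \eqref{eq.ell} with $(\bar V,\bar z,-G)$. It is therefore surjective too, and $P+U-z$ is bijective.

The weight $\langle q\rangle^2$ is comparable to a constant on the support of each $\chi_c$, so it may be included throughout. The other bounds follow from interior $H^2$ estimates on discs of radius $2\sqrt h$. On such a disc $\psi$ oscillates by $\OO(\sqrt\ell)$, and the rescaled operator has bounded coefficients in a local gauge. Finally, $H^2\hookrightarrow L^2$ is Hilbert--Schmidt on a disc of $\R^2$.
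\end{proof}

\section{The resolvent near an edge point}\label{sec.edge}

From now on $B$ is fixed, and $(V_*,\mu_*)$ is an edge pair, with data $n$, $q_*$, $\Gamma_*$. Neighborhoods of this pair are taken in the set of edge pairs, with the topology of $\Ck\times\C$.

Since $\mu_*\in\partial\Sigma$, the differential of $p_n$ at $q_*$ has real rank one. There are thus direct orthonormal coordinates $(x,y)$ centered at $q_*$ such that
\[
\dd p_n(q_*)=i\nu_*J_*\,\dd y\,,\qquad|\nu_*|=1\,,\quad J_*=|\nabla p_n(q_*)|\,.
\]
The triple $(x,y,\nu_*)$ is determined up to a common sign, which is fixed in the next lemma. A nearby edge pair $(V,\mu)$ has the same index $n$. Its data $q_0$, $J$, $\nu$, $\Gamma$ and its coordinate frame tend to those of $(V_*,\mu_*)$, for the appropriate choice of sign.

\subsection{The spectral gap}

\begin{lemma}\label{lem.ray}
The sign can be chosen so that the following holds. For small $\eta'>0$ and every sufficiently small square $\mathcal S=[-r,r]^2$, all edge pairs near $(V_*,\mu_*)$ satisfy
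\[
|\dd p_n-i\nu_*J_*\dd y|\leq\eta'J_*\ \text{ on }\mathcal S\,,\qquad p_n(\mathcal S)\cap\{\mu-t\nu_*:t>0\}=\emptyset\,.
\]
\end{lemma}

\begin{proof}
The first property follows by continuity. Write $p_n-\mu=\nu_*(F_1+iF_2)$ with $F_1,F_2$ real. For small $c_2$, the set $\{F_2=c_2\}\cap\mathcal S$ is a graph over $-r\leq x\leq r$. On the graph $\{F_2=0\}$, the function $F_1$ vanishes only at $q_0$.

Suppose that $F_1$ had opposite signs at the two ends of this graph. The same would be true of $F_1-c_1$ on $\{F_2=c_2\}$ for all small $c_1,c_2$, and $\mu$ would be interior to $\Sigma$. So $F_1$ has one sign on the graph. Choose $\nu_*$ to make it non-negative for $(V_*,\mu_*)$. The sign at the ends persists for nearby pairs.
\end{proof}

\begin{proposition}\label{prop.gap}
Let $\eta>0$ be small. There are a neighborhood $\mathcal N$ of $(V_*,\mu_*)$ and $G\in C_0^\infty(\R^2)$ such that
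\[
|\nabla G|^2\leq\kappa B\,,\qquad G=(1-\eta/4)\sqrt{\kappa B(q_*)}\;x\quad\text{near }q_*\,,
\]
with the following property. If $(V,\mu)\in\mathcal N$, $\eta\leq\lambda<1$ and $|z-\mu|\leq(\lambda-\eta)\Gamma_*\delta$, then \eqref{eq.ell} holds for the function $\lambda G$, with a uniform constant $c$.
\end{proposition}

\begin{proof}
Let $\chi_1$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The function $x\chi_1(T^{-1}\log|q|)$ is supported in $|q|\leq e^{-T}$ and has gradient at most $1+C/T$. For $T$ large, a multiple of it is the required $G$.

Take $\eta'\ll\eta$. Choose $\mathcal S$ as in Lemma \ref{lem.ray}, so small that $G$ is linear and $B/B(q_*)=1+\OO(\eta')$ on it. On $\mathcal S$,
\begin{equation}\label{eq.shift}
p_n^{\lambda G}=p_n+\nu_*\Gamma_*\delta\,\big(\lambda(1-\eta/4)+\OO(\eta')\big)\,.
\end{equation}
If $|F_2(q)|\geq4\Gamma_*\delta$, then $|p_n^{\lambda G}(q)-z|\geq\Gamma_*\delta$. Otherwise $q$ lies within $8\Gamma_*\delta/J_*$ of the graph $\{F_2=0\}$, and so $F_1(q)\geq-8\eta'\Gamma_*\delta$. This gives $\Re\big(\bar\nu_*(p_n^{\lambda G}(q)-z)\big)\geq\eta\Gamma_*\delta/2$. Outside $\{n\}\times\mathcal S$, the quantity $|p_{n'}(q)-\mu|$ is bounded below, uniformly for $(V,\mu)$ in a small $\mathcal N$.
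\end{proof}

Propositions \ref{prop.gap} and \ref{prop.res}, with $\lambda=1-\eta$, show that $P$ has no spectrum in $D(\mu_*,(1-2\eta)\Gamma_*\delta)$ for $V=V_*$ and small $h$. This proves Theorem \ref{thm.main} (i).

\subsection{The Green function on a bump}

For $4^{-j-1}<h\leq4^{-j}$ we write $w_\gamma=w_{j,\gamma}$ and $\Omega_\gamma=D(\gamma,r_j)$. Note that $r_j\asymp\sqrt h/\ell$.

\begin{proposition}\label{prop.green}
Fix $\tau\in(0,1)$. Let $z=\mu+\tau\nu\Gamma\delta$ and $\|U\|_\infty\leq h^{k/2}$. Assume that $|\gamma-q_0|\leq C\ell^5\sqrt h$, and that $\gamma$ lies within $3r_j$ of the line $q_0+\ker\dd p_n(q_0)$. Then, in Hilbert--Schmidt norm,
\[
w_\gamma(P+U-z)^{-1}\one_{\Omega_\gamma}=\beta\,(\Pi+o(1))\,,\qquad|\beta|=h^{\kappa(1-\tau^2)+o(1)}\,,
\]
where $\Pi$ is a rank one projection of bounded norm. This holds uniformly for $(V,\mu)$ in a neighborhood of $(V_*,\mu_*)$.
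\end{proposition}

\begin{proof}
Let $L$ be the local model at $q_0$ with $\omega=\nu$, in the frame where $\dd p_n(q_0)=i\nu J\dd y$. We work in the rescaled variable and write $\Omega=\Omega_\gamma$. This disc has radius $\asymp1/\ell$, and on it $x=\OO(\ell^5)$ and $y=\OO(1/\ell)$. With $\sigma=\tau\sqrt{\kappa\ell}$,
\[
g_\ba=\nu J\varepsilon\,(iy+a_1-\sigma)\,.
\]
By \eqref{eq.adm}, $\ba$ is admissible as soon as $a_1\geq\sigma+1/\sigma$ and $|\ba|\leq C\sqrt\ell$. Call an operator on $L^2(\Omega)$ \emph{negligible} if its Hilbert--Schmidt norm is $\preceq e^{\sigma^2}/(\varepsilon R)$.

\emph{Reduction to the model.} Choose $\eta$ so small that $\lambda=\tau+3\eta$ satisfies $2\lambda^2<1+\tau^2$. Take $G$ from Proposition \ref{prop.gap} and $\psi=\lambda\sqrt{\ell/h}\,G$. For pairs close to $(V_*,\mu_*)$, \eqref{eq.res} holds at $z$, and the first component of $\varepsilon\nabla\psi(q_0)$ exceeds $(\tau+\eta)\sqrt{\kappa\ell}$. So all vectors within distance $1$ of it are admissible. We may then use \eqref{eq.glue}, and the bounds on its two error terms, with $\one_\Omega$ in place of $\one_c$. Multiplying on the left by $\one_\Omega(P+U-z)^{-1}$, we get
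\[
\big\|\one_\Omega\big((P+U-z)^{-1}-L^{-1}\big)\one_\Omega\big\|_\HS\leq h^{-\frac12+\kappa(1-2\lambda^2)-o(1)}\,.
\]
This is negligible, because $e^{\sigma^2}=h^{-\kappa\tau^2}$.

\emph{Linearization.} Now take $\ba=(a,0)$ with $a=\sigma+1/\sigma$, so that $e^{a^2}\asymp e^{\sigma^2}$. By \eqref{eq.Theta}, the remainder in \eqref{eq.Ltilde} gives a negligible part of $\one_\Omega L^{-1}\one_\Omega$. The main term has the kernel
\[
\frac{e^{a(x'-x)}}{2\pi}\big\langle\Op(f_\ba)^{-1}u^+_{q'},u^-_q\big\rangle\,,\qquad u_q^\pm(X)=e^{\pm a(X-x)-iXy}\phi_n(X-x)\,.
\]
For $q\in\Omega$ we have $\|(1+Z^2)u_q^\pm\|\preceq e^{a^2/2}$. The operator $\Op(g_\ba)=\nu J\varepsilon(\sigma^{-1}-\partial_X)$ has the inverse
\[
\Op(g_\ba)^{-1}u(X)=\frac1{\nu J\varepsilon}\int_0^\infty e^{-t/\sigma}u(X+t)\,\dd t\,,
\]
and hence $\|(1+Z^2)\Op(g_\ba)^{-1}u_{q'}^+\|\preceq\varepsilon^{-1}e^{a^2/2}$. By construction $|f_\ba-g_\ba|\leq C\varepsilon\langle q\rangle^2/R$ on $\R^2$, which gives $\|\Op(f_\ba-g_\ba)u\|\leq C\varepsilon R^{-1}\|(1+Z^2)u\|$. By the resolvent identity, replacing $f_\ba$ by $g_\ba$ in the kernel makes a negligible error.

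\emph{Computation.} We are left with
\[
\frac1{2\pi\nu J\varepsilon}\iint_{X'>X}e^{\sigma(X'-X)+iXy-iX'y'}\phi_n(X-x)\phi_n(X'-x')\,\dd X\dd X'\,.
\]
The integral over $X'<X$ is $\OO(1)$. The integral over the whole plane equals
\[
e^{\sigma(x'-x)+ixy-ix'y'}I(-\sigma+iy)\,I(\sigma-iy')\,,\qquad I(u)=\int e^{uX}\phi_n(X)\,\dd X\,.
\]
Here $I(u)$ is $e^{u^2/2}$ times a polynomial of degree $n$. Since $x-x'$, $y$, $y'$ are $o(1/\sigma)$, the kernel is
\[
c_n(\nu J\varepsilon)^{-1}\sigma^{2n}e^{\sigma^2}\,e^{ixy}e^{-ix'y'}(1+o(1))\,,\qquad c_n\neq0\,,
\]
uniformly on $\Omega\times\Omega$. Its leading term has rank one, and it dominates all negligible operators. Multiplying by $w_\gamma$ gives the statement, with $\beta=c_n(\nu J\varepsilon)^{-1}\sigma^{2n}e^{\sigma^2}\int w_\gamma$, the integral being taken in the rescaled variable.
\end{proof}

\section{Eigenvalues reach the edge of the gap}\label{sec.existence}

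Fix $V_0$, an edge pair $(V_*,\mu_*)$ and $\vartheta\in(0,1)$. Let $\rho=\Gamma_*\delta$. Given a neighborhood $\mathcal N$ of $(V_*,\mu_*)$, let $\mathcal B_j$ be the following event, where $V=V_0+W$: there exist $\mu$ and $h\in(4^{-j-1},4^{-j}]$ such that
\begin{equation}\label{eq.bad}
(V,\mu)\in\mathcal N\qquad\text{and}\qquad\spec(P)\cap D(\mu,e^\vartheta\rho)=\emptyset\,.
\end{equation}
This event and those used below are projections of Borel sets. They are therefore measurable for the completed probability.

\begin{proposition}\label{prop.proba}
If $\mathcal N$ is small enough, then $\sum_j\mathbf P(\mathcal B_j)<\infty$.
\end{proposition}

This implies Theorem \ref{thm.main} (ii). Indeed, we may assume that $\Gamma_*\leq e^\vartheta\Gamma$ on $\mathcal N$. By the Borel--Cantelli lemma, almost surely the upper limit in (ii) is at most $e^{2\vartheta}\Gamma$ for all $\mu$ with $(V,\mu)\in\mathcal N$. The edge pairs with $V$ in the range of $V_0+W$ form a separable metric space, so countably many such neighborhoods cover them. Let $\vartheta\to0$ along a sequence and use (i).

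\subsection{A row of bumps}

Set $\eta=10^{-4}\vartheta$. Take $G$, $\mathcal S$ and $\mathcal N$ from Proposition \ref{prop.gap} and its proof. Shrink $\mathcal N$ so that Proposition \ref{prop.green} applies with $\tau=1-7\eta$, and so that $|\Gamma/\Gamma_*-1|\leq\eta/2$.

Fix a small $\varphi\in C_0^\infty(\mathcal S)$ with $\varphi\geq0$ and $\varphi(q_*)>0$. By Lemma \ref{lem.ray}, the Landau bands of $V_*+\nu_*\varphi$ stay away from $\mu_*$. After shrinking $\mathcal N$ again, Proposition \ref{prop.res} applies to $V+\nu_*\varphi$, with any of the functions $\lambda G$, for all $z$ within a fixed distance of $\mu$.

Let $(V,\mu)\in\mathcal N$ with $V=V_0+W$, and let $4^{-j-1}<h\leq4^{-j}$ with $j$ large. Breaking ties by a fixed rule, we choose:
\begin{itemize}
\item the point $z_1\in4^{-j}(\Z+i\Z)$ closest to $\mu$;
\item the point $\gamma_0\in r_j\Z^2$ closest to $q_0$;
\item the unit vector $e$, with polar angle in $4^{-j}\Z\cap[0,2\pi)$, closest to $\ker\dd p_n(q_0)$.
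\end{itemize}
For a given $j$ there are at most $h^{-5}$ triples $(z_1,\gamma_0,e)$. Let $\mathcal G$ consist of the points of $r_j\Z^2$ closest to $\gamma_0+lj^22^{-j}e$, for $1\leq l\leq j^3$. They satisfy the hypotheses of Proposition \ref{prop.green}, and their bumps occur in \eqref{eq.W} and are supported in $\mathcal S$.

For $t\in[-1,1]^{\mathcal G}$ let $W_t=\sum_{\gamma\in\mathcal G}t_\gamma w_\gamma$, so that $\|W_t\|_\infty\leq h^{k/2}/2$. Let $P'$ be the operator $P$ with the bumps of $\mathcal G$ removed. Thus $P=P'+W_t$ for $t=(t_{j,\gamma})_{\gamma\in\mathcal G}$.

Put $\rho_1=(1-5\eta)\rho$ and $\mathcal D=\overline{D(z_1,\rho_1)}\subset D(\mu,(1-4\eta)\rho)$. For $z\in\mathcal D$ and \emph{every} $t$, the bound \eqref{eq.res} holds for $P'+W_t$ with each of the weights
\[
\psi_\lambda=\lambda\sqrt{\ell/h}\,G\,,\qquad\lambda\in\{1-3\eta,\,1-2\eta,\,1-\eta\}\,.
\]
For a holomorphic function $F$ we write $[F]_N=\rho_1^NF^{(N)}(z_1)/N!$.

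\subsection{Traces}

For $m\geq2$ and $\gamma\in\mathcal G$, let $\mathsf T_{\gamma,m}(z)=\tr\big(w_\gamma(P'-z)^{-1}\big)^m$.

\begin{lemma}\label{lem.traces}
Fix $m\geq2$ and let $\Lambda=m\kappa\ell$. For small $h$,
\[
|[\mathsf T_{\gamma,m}]_N|\leq\min(1,2^Ne^{-\Lambda/2})\qquad\text{for all }N\,,
\]
and $|[\mathsf T_{\gamma,m}]_N|\geq2e^{-15\eta\Lambda}$ for some $N\in[\Lambda/2,15\Lambda]$.
\end{lemma}

\begin{proof}
We have $|\mathsf T_{\gamma,m}|\leq\|w_\gamma(P'-z)^{-1}\one_{\Omega_\gamma}\|_\HS^m$, and the weights oscillate by $o(1)$ on $\Omega_\gamma$. By \eqref{eq.res} this Hilbert--Schmidt norm is at most $1$ on $\mathcal D$. On $D(z_1,\rho_1/2)$ we may take $\lambda=2/3$, and the norm is at most $h^{\kappa/2}$. Cauchy's inequalities give the upper bounds.

At $z_\tau=\mu+\tau\nu\Gamma\delta$, with $\tau=1-7\eta$, Proposition \ref{prop.green} gives $|\mathsf T_{\gamma,m}(z_\tau)|\sim|\beta|^m$. Since $1-\tau^2<14\eta$ and $|z_\tau-z_1|\leq(1-6\eta)\rho\leq e^{-\eta}\rho_1$,
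\[
\sum_N|[\mathsf T_{\gamma,m}]_N|\,e^{-\eta N}\geq e^{-14\eta\Lambda}\,.
\]
The terms with $N<\Lambda/2$ add up to at most $2(2/e)^{\Lambda/2}$. Those with $N>15\Lambda$ add up to $\OO(e^{-15\eta\Lambda})$. Both sums are $o(e^{-14\eta\Lambda})$. So one of the remaining coefficients has modulus at least $c_\eta e^{-14\eta\Lambda}$.
\end{proof}

\subsection{A regularized determinant}

We use the following facts about Hilbert--Schmidt operators \cite[Chapter 9]{Simon}. The determinant $\det_2(1+A)$ vanishes exactly when $1+A$ is not invertible, and $|\det_2(1+A)|\leq\exp(\|A\|_\HS^2/2)$. Moreover,
\begin{equation}\label{eq.det2}
\det\nolimits_2\big((1+A)(1+A')\big)=\det\nolimits_2(1+A)\det\nolimits_2(1+A')\,e^{-\tr AA'}\,.
\end{equation}
The differential of $\log\det_2(1+A)$ is $-\tr((1+A)^{-1}A\,\dd A)$. If $\|A\|_\HS<1$, then $\log\det_2(1+A)=\sum_{m\geq2}(-1)^{m-1}m^{-1}\tr A^m$.

Let $P''=P'+\nu_*\varphi$, and define on $L^2(\mathcal S)$
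\[
A_t=(W_t-\nu_*\varphi)(P''-z)^{-1}\,,\qquad\Delta(z;t,h)=\det\nolimits_2(1+A_t)\,.
\]
This function is holomorphic within a fixed distance of $\mu$. As $1+A_t$ is the restriction of $(P'+W_t-z)(P''-z)^{-1}$, its zeros there form the spectrum of $P'+W_t$. In particular it has none in $\mathcal D$.

\begin{lemma}\label{lem.det}
There is $C_0$, depending only on $k$, such that the following hold for small $h$, for $1\leq N\leq1/h$ and for $t\in[-1,1]^{\mathcal G}$.
\begin{enumerate}[\rm (a)]
\item For each fixed $d$, with numbers $c_N$ and $c_{N,\gamma}$ independent of $t$,
\[
[\log\Delta]_N=c_N+\sum_{\gamma\in\mathcal G}\Big(c_{N,\gamma}t_\gamma+\sum_{m=2}^d\frac{(-1)^{m-1}}m[\mathsf T_{\gamma,m}]_N\,t_\gamma^m\Big)+\OO(h^{\kappa\eta d})\,.
\]
\item If $P'+W_t$ has no spectrum in $D(\mu,e^\vartheta\rho)$, then $|[\log\Delta]_N|\leq h^{-C_0}e^{-\vartheta N}$.
\item Replacing $h$ by $h'\in(4^{-j-1},4^{-j}]$ with $|h-h'|\leq h^{C_0}$ changes $[\log\Delta]_N$ by at most $h^{-C_0}|h-h'|$.
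\end{enumerate}
\end{lemma}

\begin{proof}
Conjugate all operators by $e^\psi$, with $\psi=\psi_{1-2\eta}$. Traces and determinants are unchanged. Exponents $C$ in this proof depend only on $k$.

(a) Let $K_t=W_t(P'-z)^{-1}$. Then $1+A_t=(1+K_t)(1+A_0)$. By \eqref{eq.det2}, $\log\Delta$ differs from $\log\det_2(1+K_t)$ by an affine function of $t$. By \eqref{eq.res}, $\|K_t\|_\HS\leq h^{\kappa\eta}$ on $\mathcal D$, so the series may be cut at order $d$.

For distinct $\gamma,\gamma'\in\mathcal G$ we have $\sqrt{\ell/h}\,|G(\gamma)-G(\gamma')|\geq c\ell^{5/2}$, because $e$ is close to the $x$-axis. Use \eqref{eq.res} with $\psi_{1-\eta}$ or $\psi_{1-3\eta}$, according to the sign of this difference. It shows that the conjugate of $w_\gamma(P'-z)^{-1}\one_{\Omega_{\gamma'}}$ by $e^\psi$ has Hilbert--Schmidt norm $\OO(h^\infty)$. Hence $\tr K_t^m=\sum_\gamma t_\gamma^m\mathsf T_{\gamma,m}+\OO(h^\infty)$ on $\mathcal D$. Cauchy's inequalities give (a).

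(b) Covering $\mathcal S$ with discs of radius $\sqrt h$, we get $\|A_t\|_\HS\leq h^{-C}$, and so $\log|\Delta|\leq h^{-C}$ near $\mu$. On $\mathcal D$, the operator
\[
(1+A_t)^{-1}-1=-(W_t-\nu_*\varphi)(P'+W_t-z)^{-1}
\]
also has Hilbert--Schmidt norm at most $h^{-C}$. By \eqref{eq.det2}, $\log|\Delta|\geq-h^{-C}$ on $\mathcal D$.

If $F=\sum a_N(z-z_1)^N$ is holomorphic in $D(z_1,r)$, Carath\'eodory's inequality states that $|a_N|r^N\leq2(\sup\Re F-\Re F(z_1))$ for $N\geq1$. Apply it to $\log\Delta$ with $r=e^\vartheta\rho_1$ to obtain (b). With $r=\rho_1$, it gives $|[\log\Delta]_N|\leq h^{-C}$ without any assumption.

(c) With $\theta=1/h-1/h'$,
\[
P_{h'}-P_h=\Big(\frac{h'}h-1\Big)(P_h-V)+h'\Big(\frac{2\theta}h\,\A\cdot(-ih\nabla-\A)-i\theta\operatorname{div}\A+\theta^2|\A|^2\Big)\,,
\]
and $|\A|+|\operatorname{div}\A|\leq C\langle q\rangle$. By the last bounds of Proposition \ref{prop.res}, $(P_{h'}-P_h)(P''_h-z)^{-1}\one_{\mathcal S}$ has weighted norm at most $h^{-C}|h-h'|$. In particular $(P_h''-z)^{-1}\one_{\mathcal S}$ maps into the domain of $P_{h'}$. The weights attached to $h$ and $h'$ differ by $\OO(1)$, so the resolvent identity gives
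\[
\|A_t(h)-A_t(h')\|_\HS\leq h^{-C}|h-h'|\,.
\]
Integrate the differential of $\log\det_2$ along the segment between these two operators. On $\mathcal D$, suitable branches of $\log\Delta$ then differ by at most $h^{-C}|h-h'|$. Finally, $\rho_1^N$ is multiplied by $1+\OO(N|h-h'|/h)$. Cauchy's inequalities and the bound $|[\log\Delta]_N|\leq h^{-C}$ complete the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop.proba}}

Fix an integer $m\geq2$ with $\vartheta\kappa m/3\geq2C_0+7$, and then an integer $d\geq450m/\eta$. Let $\Lambda=m\kappa\ell$. As $h$ ranges over $(4^{-j-1},4^{-j}]$, the number $\Lambda$ varies by $\OO(1)$, which only affects constants. We use two Taylor coefficients of $\log\Delta$. The smallness of the second one will compensate for the union over all values of $h$.

\emph{Labels.} Let $(\mu,h)$ satisfy \eqref{eq.bad}. Apply Lemma \ref{lem.traces} with the orders $m$ and $30m$. For each $\gamma\in\mathcal G$ it gives
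\[
N_1\in[\Lambda/2,15\Lambda]\,,\qquad N_2\in[15\Lambda,450\Lambda]\,,\qquad\omega_1,\omega_2\in\{1,i\}\,,
\]
such that
\begin{equation}\label{eq.good}
|\Re(\omega_1[\mathsf T_{\gamma,m}]_{N_1})|\geq e^{-15\eta\Lambda}\,,\qquad|\Re(\omega_2[\mathsf T_{\gamma,30m}]_{N_2})|\geq e^{-450\eta\Lambda}\,.
\end{equation}
There are $\OO(j^2)$ such quadruples and $j^3$ points $\gamma$. For large $j$, one quadruple therefore serves for at least $2d+1$ points. Cut the real line into intervals of length $e^{-\vartheta N_2}$, and let $I$ be the one containing $h$. We call
\[
(z_1,\gamma_0,e,N_1,N_2,\omega_1,\omega_2,I)
\]
a \emph{label} of $(\mu,h)$.

\emph{One label.} Fix a label, and hence $\mathcal G$. Freeze all the coefficients in \eqref{eq.W} except $t=(t_{j,\gamma})_{\gamma\in\mathcal G}$. This fixes the function $\Delta$. Let $\mathcal T$ be the set of $t$ for which some $(\mu,h)$ satisfies \eqref{eq.bad} and has this label. If $\mathcal T$ is not empty, choose one of its elements and a corresponding value $h_0$. Define
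\[
\mathcal X_l(t)=\Re\big(\omega_l\,[\log\Delta(\cdot\,;t,h_0)]_{N_l}\big)\,,\qquad l=1,2\,.
\]
Each $t\in\mathcal T$ comes with its own $h\in I$, and $|h-h_0|\leq e^{-\vartheta N_2}\leq h^{C_0}$. By Lemma \ref{lem.det} (b) and (c),
\begin{equation}\label{eq.box}
|\mathcal X_l(t)|\leq Ch_0^{-C_0}e^{-\vartheta N_l}\qquad(t\in\mathcal T,\ l=1,2)\,.
\end{equation}
By Lemma \ref{lem.det} (a) and the choice of $d$,
\[
(\mathcal X_1,\mathcal X_2)(t)=\text{const}+\sum_{\gamma\in\mathcal G}Y_\gamma(t_\gamma)+\OO(e^{-N_2})\,,
\]
where each $Y_\gamma:\R\to\R^2$ is a polynomial of degree at most $d$.

Take one of the $2d+1$ points $\gamma$ for which \eqref{eq.good} holds at $h_0$. Up to the factors $\pm1/m$ and $\pm1/(30m)$, the coefficients of degrees $m$ and $30m$ of $Y_\gamma$ form a $2\times2$ matrix with entries of modulus at most $1$. Its diagonal entries obey \eqref{eq.good}. By Lemma \ref{lem.traces}, one off-diagonal entry is bounded by
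\[
|[\mathsf T_{\gamma,30m}]_{N_1}|\leq2^{15\Lambda}e^{-15\Lambda}\leq e^{-4\Lambda}\,.
\]
Its determinant thus has modulus at least $\frac12e^{-465\eta\Lambda}$. With $s_0=e^{-470\eta\Lambda}$, it follows that for every $\xi\in\R^2$ the polynomial $\xi\cdot Y_\gamma$ has a coefficient of positive degree with modulus at least $s_0|\xi|$.

For real $a_1,\dots,a_d$, van der Corput's lemma gives (see \cite[Proposition 2.1]{SW})
\[
\Big|\int_{-1}^1e^{i(a_1u+\dots+a_du^d)}\,\dd u\Big|\leq C_d\big(\max_l|a_l|\big)^{-1/d}\,.
\]
By independence, the characteristic function of $\sum_\gamma Y_\gamma(t_\gamma)$ is bounded by
\[
C\min\big(1,(s_0|\xi|)^{-2-1/d}\big)\,.
\]
This is integrable on $\R^2$, so the sum has a density bounded by $Cs_0^{-2}$. With \eqref{eq.box},
\[
\mathbf P(\mathcal T)\leq Ce^{940\eta\Lambda}\,h_0^{-2C_0}\,e^{-\vartheta(N_1+N_2)}\,.
\]
The bound is uniform in the frozen coefficients, so we may integrate over them.

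\emph{All labels.} Write now $h=4^{-j}$. There are at most $h^{-5}$ triples $(z_1,\gamma_0,e)$ and $\OO(j^2)$ quadruples. For each quadruple there are at most $2e^{\vartheta N_2}$ relevant intervals $I$. Since $N_1\geq\Lambda/2$ and $940\eta\leq\vartheta/6$,
\[
\mathbf P(\mathcal B_j)\leq Ch^{-2C_0-6}e^{-\vartheta\Lambda/3}=Ch^{-2C_0-6+\vartheta\kappa m/3}\leq C\,4^{-j}\,.
\]
This proves Proposition \ref{prop.proba}, and with it Theorem \ref{thm.main}.\qed

\end{document}
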